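\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vt}{vert}
\DeclareMathOperator{\intr}{int}

\title{On the volume product of centrally symmetric convex bodies ---
effective stability in all dimensions, and the best constant in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be an $o$-symmetric convex body with
$|K|\cdot|K^*|\le(1+\varepsilon)4^d/d!$. For $d=2$, B\"or\"oczky, Makai, Meyer
and Reisner bounded the Banach-Mazur distance of $K$ from the parallelograms by
$1+200\varepsilon$. We replace $200$ by $4$, which is best possible, and we
extend their theorem to all dimensions with explicit constants. The distance of
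$K$ from the Hanner polytopes is at most $1+d\,2^{d+1}\varepsilon$ if
$\varepsilon<(2d)^{-81d}$, and at most $1+(2d)^{82d}\varepsilon$ for every
$\varepsilon$. The coefficient $d\,2^{d+1}$ is optimal up to a factor $4d$.
Our tools are a weighted form of the recently proved Mahler inequality, a
rounding argument, and a Jensen type inequality on the facets of Hanner
polytopes.
\end{abstract}

\section{Notations}

The origin is $o$, volume is $|\cdot|$, expectation is $\E$, and $\vt K$ is the
vertex set of a polytope $K$. A convex body $K$ with $o\in\intr K$ has polar
$K^*=\{y:\ip xy\le1\ \forall x\in K\}$. If $K$ is $o$-symmetric, $\|\cdot\|_K$
is the norm with unit ball $K$. The support function of a compact set $X$ is
$h_X$. We put
$$
m_d=4^d/d!,\qquad D=(2d)^d .
$$
Unless stated otherwise $d\ge2$, so $D\ge16$.

{\it Hanner polytopes} arise from $[-1,1]$ by repeatedly forming products
$H_1\times H_2$ and free sums
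$H_1\oplus H_2=\conv\big((H_1\times\{o\})\cup(\{o\}\times H_2)\big)$. Polarity
interchanges the two operations, and $|H|\cdot|H^*|=m_d$ for each Hanner
polytope $H\subset\R^d$.

For $o$-symmetric $K,L$, the {\it Banach-Mazur distance} $\delta_{BM}(K,L)$ is
the least $\lambda$ such that $L\subset TK\subset\lambda L$ for some linear map
$T$. Bodies with other centres are translated to $o$ first. The minimum of
$\delta_{BM}(K,H)$ over all Hanner polytopes $H$ is $\delta_{\rm Han}(K)$. In
the plane this is $\delta_{BM}(K,P)$, where $P$ is a parallelogram.

For an $o$-symmetric polytope $K$ and $v\in\vt K$, let $\nu_K(v)$ be the volume
of the pyramid with apex $o$ over the facet $\{y\in K^*:\ip vy=1\}$, divided by
$|K^*|$. Thus $\nu_K$ is an even probability measure on $\vt K$. It is the law
of the vertex maximizing $\ip{\cdot}{y}$, for $y$ uniform in $K^*$.

\section{Introduction}

{\bf Lower bound, $o$-symmetric case.}
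Mahler conjectured that $|K|\cdot|K^*|\ge m_d$, and proved this for $d=2$
\cite{Mah}. The planar equality case is due to Reisner \cite{R}, and the case
$d=3$ to Iriyeh-Shibata \cite{IS}. The full conjecture is settled in a recent
preprint of OpenAI, accompanied by a Lean formalization.

\medskip\noindent
{\bf Theorem A} (\cite{OA}, Theorem 1.1). {\it Every $o$-symmetric convex body
$K\subset\R^d$ satisfies $|K|\cdot|K^*|\ge m_d$. Equality holds exactly for the
invertible linear images of Hanner polytopes.}

\medskip
We also use the following result of that paper. In it the scalar product is
extended bilinearly to $\mathbb C^d$.

\medskip\noindent
{\bf Lemma B} (\cite{OA}, \S5, ``Boundary feasibility''). {\it Let the non-zero
vectors $b_1,\dots,b_N$ span $\R^d$. Let $\Phi$ be a biholomorphism of the unit
disc onto a bounded domain $G$, continuous on the closed disc, with
$\Phi(0)=0$. For a set $I$ of indices such that $(b_j)_{j\in I}$ is a basis,
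take independent uniform angles $\theta_j$, and define $Z\in\mathbb C^d$ by
$\ip{b_j}Z=\Phi(e^{i\theta_j})$, $j\in I$. Let $p_I$ be the probability that
$\ip{b_j}Z\in\overline G$ for all $j\le N$. Then $\sum_Ip_I\ge1$.}

\medskip
{\bf Local and global stability results.}
Let $|K|\cdot|K^*|\le(1+\varepsilon)m_d$. For $d=2$,
B\"or\"oczky-Makai-Meyer-Reisner \cite{BMMR}, Theorem 1, proved
$\delta_{BM}(K,P)\le1+200\varepsilon$. They also located the centre of polarity
up to $336\sqrt\varepsilon$, in a suitable Euclidean norm.

In higher dimensions, an estimate $\delta_{\rm Han}(K)\le1+C_d\varepsilon$ was
proved {\it near the cube} by Nazarov-Petrov-Ryabogin-Zvavitch \cite{NPRZ}, and
{\it near every Hanner polytope} by Kim \cite{Kim}. Neither $C_d$ nor the
neighbourhood is specified there. Global stability is known for zonoids
(B\"or\"oczky-Hug \cite{BH}), for unconditional bodies (Kim-Zvavitch
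\cite{KZ}), and for $d=3$ (Fradelizi et al.\ \cite{FHMRZ}).

The compactness argument of \cite{FHMRZ}, applied to Theorem A and \cite{Kim},
shows that some global constant $C_d$ exists for every $d$. So we do not claim
its existence as new. That argument, however, gives no bound for $C_d$. We know
of no earlier explicit bound for general $o$-symmetric bodies in any dimension
$d\ge3$.

\medskip
{\bf Area sums.}
Florian \cite{F} proved $|K|+|K^*|\ge6$ for planar bodies in the unit disc. Our
planar theorem rests on the same inequality in another position, with a
remainder term.

\section{Main statements}

\begin{Thm}\label{main}
Let $K\subset\R^d$ be a centrally symmetric convex body with $o\in\intr K$, and
let $|K|\cdot|K^*|\le(1+\varepsilon)\,4^d/d!$, where $\varepsilon>0$. Then
\begin{align*}
\delta_{\rm Han}(K)&\le1+d\,2^{d+1}\varepsilon
&&\text{if }\varepsilon<(2d)^{-81d},\\
\delta_{\rm Han}(K)&\le1+(2d)^{82d}\varepsilon&&\text{for every }\varepsilon .
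\end{align*}
Moreover, the centre $z$ of $K$ satisfies
$\|z\|_{K-z}\le\sqrt{\varepsilon/(1+\varepsilon)}$.
\end{Thm}

\begin{Thm}\label{plane}
Let $K\subset\R^2$ be a centrally symmetric convex body with $o\in\intr K$. Then
$$
|K|\cdot|K^*|\ge6+2\,\delta_{BM}(K,P).
$$
That is, $|K|\cdot|K^*|\le(1+\varepsilon)\cdot8$ implies
$\delta_{BM}(K,P)\le1+4\varepsilon$. The constant $4$ is best possible.
\end{Thm}

The proof of Theorem~\ref{main} starts from the following inequality. For
$\omega\equiv1$ it is Mahler's inequality.

\begin{Thm}\label{weighted}
Let $K\subset\R^d$ be an $o$-symmetric polytope. Let $\omega$ be an even
function on $[-1,1]$, lying between two positive constants and having finitely
many discontinuities. Then
$$
\int_K\big|\conv\{\omega(\ip bx)\,b:\ b\in\vt K^*\}\big|\,dx\ \ge\
\frac{4^d}{d!}\Big(\int_0^1\omega\Big)^d .
$$
\end{Thm}

From Theorem~\ref{weighted} we deduce that, for small $\varepsilon$, most
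scalar products of vertices of $K$ and $K^*$ are nearly $\pm1$
(Lemma~\ref{twolevel}). Rounding them produces a Hanner polytope near $K$
(Lemma~\ref{round}). A local estimate then gives the linear bound
(Lemma~\ref{local}). This local estimate and Theorem~\ref{plane} do not depend
on \cite{OA}.

\medskip
{\bf Example. 1.} The coefficient $d\,2^{d+1}$ cannot be replaced by a number
below $2^{d-1}$, however small $\varepsilon$ is required to be. Let
$C=\conv\{\pm u_1,\dots,\pm u_d\}$, where the $u_j$ are the standard unit
vectors. For small $h>0$ put
$$
z_h=(1+h)(1,\dots,1)/d,\qquad K_h=\conv(C\cup\{\pm z_h\}).
$$
Then $|K_h|=(1+2^{1-d}h)|C|$ and $K_h^*\subset C^*$, so we may take
$\varepsilon=2^{1-d}h$.

There are finitely many Hanner polytopes in $\R^d$. Hence for small $h$ we have
$\delta:=\delta_{\rm Han}(K_h)=\delta_{BM}(K_h,C)\le1+h$. Choose
$C_h=\conv\{\pm t_1,\dots,\pm t_d\}$ with $C_h\subset K_h\subset\delta C_h$.
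After relabelling, $t_j\to u_j$ as $h\to0$. Write
$t_j=(1-\theta)x\pm\theta z_h$ with $x\in C$ and $\theta\in[0,1]$. The $j$-th
coordinate shows that $\theta\to0$, so $\|t_j\|_C\le1+o(h)$. Therefore
$1+h=\|z_h\|_C\le\delta(1+o(h))$, that is,
$\delta\ge1+(2^{d-1}-o(1))\varepsilon$.

{\bf 2.} The regular hexagon of centre $o$ has volume product $9$, and distance
$3/2$ from $P$ (Asplund \cite{As}). So it gives equality in
Theorem~\ref{plane}.

{\bf 3.} The body $[r-1,r+1]\times[-1,1]^{d-1}$, where $0<r<1$, has volume
product $m_d/(1-r^2)$. So the estimate for the centre is sharp for all $d$ and
$\varepsilon$.

\medskip
{\bf Remark.} We do not know whether a coefficient ${\rm const}^d$ works in
Theorem~\ref{main} for all $\varepsilon$. Bodies without a centre of symmetry
are not treated here.

\section{Proof of Theorem~\ref{weighted}}

We follow the proof of the case $\omega\equiv1$ in \cite{OA}, with two changes.
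The planar domain used there is replaced by the one that Gross' construction
\cite{Gr} assigns to $\omega$, and the resulting weights are absorbed into the
vertices.

By dominated convergence and homogeneity we may assume that $\omega$ is an even
polynomial, positive on $[-1,1]$, with $\int_0^1\omega=1$. Define the
decreasing real analytic function $Q:[0,\pi]\to[-1,1]$ by
$\int_{Q(\theta)}^1\omega=2\theta/\pi$. Extend it to an even $2\pi$-periodic
Lipschitz function. Then $Q(\theta+\pi)=-Q(\theta)$. So there is an odd
holomorphic function $\Phi$ on the unit disc, continuous on its closure, with
${\rm Re}\,\Phi(e^{i\theta})=Q(\theta)$. By the formula for the conjugate of an
even function,
$$
{\rm Im}\,\Phi(e^{i\theta})=\frac{\sin\theta}{\pi}\int_0^\pi
\frac{Q(\varphi)-Q(\theta)}{\cos\varphi-\cos\theta}\,d\varphi ,
$$
which is positive for $0<\theta<\pi$. Hence
$\Phi(e^{\pm i\theta})=Q(\theta)\pm i\lambda(Q(\theta))$ for
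$0\le\theta\le\pi$, where $\lambda$ is even, continuous, positive on $(-1,1)$
and zero at $\pm1$. It is real analytic on $(-1,1)$, since $\Phi$ extends
analytically across arcs on which its real part is analytic.

As $\Phi$ is injective on the circle, the argument principle shows that it maps
the disc biholomorphically onto $G=\{q+it:|q|<1,\ |t|<\lambda(q)\}$. For a
uniform angle $\theta$ we have $\Phi(e^{i\theta})=q+i\sigma\lambda(q)$, where
$q$ has density $\omega/2$ and $\sigma$ is an independent uniform sign.

For $x\in\intr K$ consider the polytope
$$
L_x=\{u:\ip bu\le\lambda(\ip bx)\text{ for all }b\in\vt K^*\}.
$$
We claim that for almost all $x$, exactly $d$ constraints are tight at each
vertex of $L_x$. Suppose that independent $b_1,\dots,b_d$ and a further vertex
$b=\sum\beta_jb_j$ are tight at one point. Since $\lambda>0$, we have
$b\ne-b_j$, so two of the $\beta_j$, say $\beta_1$ and $\beta_2$, are non-zero.
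In the coordinates $q_j=\ip{b_j}x$ we get
$\lambda(\sum\beta_jq_j)=\sum\beta_j\lambda(q_j)$. If this held on a set of
positive measure, it would hold on $\intr K$ by analyticity. Applying
$\partial^2/\partial q_1\partial q_2$ would give $\lambda''=0$ on $(-1,1)$,
which is impossible. This proves the claim.

Let $\mathcal B_x$ be the family of $d$-element subsets of $\vt K^*$ that are
tight at a vertex of $L_x$. Apply Lemma B to one vector from each pair of
opposite vertices of $K^*$. Write $Z=x+iu$ and
$\ip{b_j}Z=q_j+i\sigma_j\lambda(q_j)$ for $j\in I$. Up to a null set, the event
defining $p_I$ says that $x\in\intr K$ and
$\{\sigma_jb_j:j\in I\}\in\mathcal B_x$. Changing variables from $(q_j)$ to
$x$, we obtain
$$
1\le\sum_Ip_I=4^{-d}\int_K\ \sum_{B\in\mathcal B_x}|\det B|
\prod_{b\in B}\omega(\ip bx)\,dx .
$$
The term belonging to $B$ is $d!$ times the volume of the simplex with vertices
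$o$ and $\omega(\ip bx)b$, $b\in B$. These simplices lie in the normal cones at
distinct vertices of $L_x$, so they do not overlap. They all lie in the convex
hull in the theorem. $\blacksquare$

\section{Proof of Theorem~\ref{main}}

For an $o$-symmetric polytope $K$, let $v$ and $w$ be independent random
vertices of $K$ and $K^*$, with laws $\nu_K$ and $\nu_{K^*}$. Put
$\Delta=\E(1-|\ip vw|)$.

\begin{Lem}\label{twolevel}
If $|K|\cdot|K^*|\le(1+\varepsilon)m_d$, where $0<\varepsilon\le1/8$, then
$\Delta\le D^2\varepsilon^{1/3}$.
\end{Lem}

{\bf Proof.} Write $a=\|\cdot\|_K$ and $\tau=\varepsilon^{2/3}\le1/4$. For
almost every $x$ there is a unique $w(x)\in\vt K^*$ with $\ip{w(x)}x=a(x)$. Let
$$
\rho(x)=\max\{\|b-w(x)\|_{K^*}:\ b\in\vt K^*,\ \ip bx\ge(1-\tau)a(x)\}.
$$

{\bf 1.} We show that $\E\rho\le2d^2\sqrt\tau$ for $x$ uniform in $K$. Since
$\rho$ depends only on the direction of $x$, we may instead give $x$ the
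density $p$ proportional to $\exp(-a)$. Then $\E a=d$. Let $a(u)=1$ and
$t=\sqrt\tau$. For $b$ as in the definition of $\rho$,
$$
\pm t\ip bu\le a(x\pm tu)-(1-\tau)a(x),\qquad
\mp t\ip{w(x)}u\le a(x\mp tu)-a(x).
$$
Hence
$$
t\,|\ip{b-w(x)}u|\le a(x+tu)+a(x-tu)-2a(x)+\tau a(x).
$$
The right hand side does not depend on $b$, and its expectation is
$$
\int\big(a(x+tu)-a(x)\big)\big(p(x)-p(x+tu)\big)dx+d\tau
\le t(e^t-1)+d\tau\le(d+2)\tau .
$$
By Auerbach's lemma there are $d$ vectors $u$ with $a(u)=1$ such that
$\|y\|_{K^*}\le\sum_u|\ip yu|$ for all $y$. So
$\E\rho\le d(d+2)\sqrt\tau\le2d^2\sqrt\tau$.

{\bf 2.} Apply Theorem~\ref{weighted} with $\omega(q)=1$ for $|q|\le1-\tau$,
and $\omega(q)=2$ otherwise. Let $M_x$ be the convex hull occurring there. If
$a(x)\le1-\tau$, then $M_x=K^*$.

Otherwise let $w=w(x)$ and $N=\conv(K^*\cup\{\pm2w\})$. Then
$M_x\subset(1+2\rho)N$ and $M_x\subset2K^*$, whence
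$$
|M_x|\le|N|+2d\rho\,|M_x|\le|N|+d\,2^{d+1}\rho\,|K^*| .
$$
The body $N$ is the union of $K^*$ and the pyramids with apices $\pm2w$ over
the facets visible from these points. Therefore, averaging over $v$ only,
$$
|N|/|K^*|\le1+\E_v\max\{2|\ip vw|-1,0\}\le1+\E_v|\ip vw| .
$$
For $x$ uniform in $K$, the event $a(x)>1-\tau$ has probability at most
$d\tau$, and is independent of the direction of $x$. So
Theorem~\ref{weighted} gives
$$
1+d\tau\le(1+\tau)^d\le(1+\varepsilon)
\big[1+d\tau\,(1-\Delta+d\,2^{d+1}\E\rho)\big].
$$
Consequently
$$
\Delta\le\frac{\varepsilon(1+d\tau)}{d\tau}+d^32^{d+2}\sqrt\tau
\le(1+d^32^{d+2})\,\varepsilon^{1/3}\le D^2\varepsilon^{1/3}.
\quad\blacksquare
$$

\begin{Lem}\label{round}
Let $K$ be an $o$-symmetric polytope with
$|K|\cdot|K^*|\le(1+D^{-81})m_d$. Then $\delta_{\rm Han}(K)\le1+D^{-12}$.
\end{Lem}

{\bf Proof.} By Lemma~\ref{twolevel}, $\Delta\le D^{-25}$. Call an
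$o$-symmetric subset of $\vt K$, or of $\vt K^*$, {\it large} if its
probability is at least $1-D^{-3}$.

{\bf 1.} Every large $\mathcal V\subset\vt K$ satisfies
\begin{equation}\label{large}
\|y\|_{K^*}\le3h_{\mathcal V}(y)\ \text{ for all }y,\qquad
|(\conv\mathcal V)^*|\le(1+D^{-2})|K^*| .
\end{equation}
Indeed, $h_{\mathcal V}=\|\cdot\|_{K^*}$ on $K^*$ outside a set of relative
volume at most $D^{-3}<4^{-d}$. If we had $\|y\|_{K^*}=1$ and
$h_{\mathcal V}(y)<1/3$, then $h_{\mathcal V}<1/2\le\|\cdot\|_{K^*}$ would hold
on $\frac34y+\frac14K^*\subset K^*$, a contradiction. The volume ratio in
(\ref{large}) is the mean of $(\|\cdot\|_{K^*}/h_{\mathcal V})^d$ over $K^*$,
so it is at most $1+3^dD^{-3}$.

The same holds with $K$ and $K^*$ interchanged. In a large set
$\mathcal W\subset\vt K^*$ choose $w_1,\dots,w_d$ with maximal
$|\det(w_1,\dots,w_d)|$. In this basis the elements of $\mathcal W$ have
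coordinates in $[-1,1]$, so
\begin{equation}\label{basis}
\|x\|_K\le3\sum_j|\ip x{w_j}|\quad\text{for all }x.
\end{equation}

{\bf 2.} We find large sets $\mathcal V,\mathcal W$ with
\begin{equation}\label{pairs}
1-|\ip vw|\le\zeta:=D^{-14}\quad\text{for all }v\in\mathcal V,\ w\in\mathcal W.
\end{equation}
We use Markov's inequality three times. First, the set of those $w$ with
$\E_v(1-|\ip vw|)\le D^{-22}$ is large. Choose in it a basis $w_j'$ satisfying
(\ref{basis}). The function
$$
\chi(v)=\E_w(1-|\ip vw|)+\sum_j(1-|\ip v{w_j'}|)
$$
has mean at most $D^{-21}$, so $\mathcal V=\{\chi\le D^{-18}\}$ is large.

Split $\mathcal V$ into at most $2^d$ classes according to the signs of the
$\ip v{w_j'}$. By (\ref{basis}), each class has $\|\cdot\|_K$-diameter at most
$6D^{-18}$. Let $R$ consist of one point from each class. Then
$$
\mathcal W=\Big\{w:\sum_{v\in R}(1-|\ip vw|)\le2^dD^{-15}\Big\}
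$$
is large. As $2^dD^{-15}+6D^{-18}\le\zeta$, we have (\ref{pairs}).

{\bf 3.} Let $S$ be the $\mathcal V\times\mathcal W$ matrix with entries
$S(v,w)={\rm sign}\ip vw$. The minors of order $d+1$ of $(\ip vw)$ vanish.
Replacing one row at a time and using Hadamard's inequality, we see that those
of $S$ have modulus at most $(d+1)^{(d+3)/2}\zeta<1$. They are integers, so
${\rm rank}\,S\le d$.

Choose $w_1,\dots,w_d\in\mathcal W$ satisfying (\ref{basis}). For
$v\in\mathcal V$ define $\hat v$ by $\ip{\hat v}{w_j}=S(v,w_j)$, $j\le d$. Then
$\|\hat v-v\|_K\le3d\zeta$. By (\ref{large}),
$\max_v\ip{\hat v}y\ge\|y\|_{K^*}/4$ for all $y$. In particular the $\hat v$
span $\R^d$. So the columns $S(\cdot,w_j)$ are independent, and they span the
column space of $S$. Hence each $w\in\mathcal W$ determines a unique $\hat w$
with
$$
\ip{\hat v}{\hat w}=S(v,w)=\pm1\quad\text{for all }v\in\mathcal V.
$$
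Since $|\ip{\hat v}{\hat w-w}|\le(3d+1)\zeta$, we get
$\|\hat w-w\|_{K^*}\le\xi:=16d\zeta\le D^{-12}/8$.

Let $A=\conv\{\hat v\}$ and $B=\conv\{\hat w\}$. These polytopes are
$o$-symmetric, and
\begin{equation}\label{AB}
A\subset(1+\xi)K,\qquad B\subset(1+\xi)K^*,\qquad B\subset A^* .
\end{equation}
By (\ref{large}), $h_A\ge(1-3\xi)h_{\mathcal V}$ and
$h_B\ge(1-3\xi)h_{\mathcal W}$. Using (\ref{large}) again, and Theorem A for
$B$, we get
\begin{equation}\label{ratio}
\frac{|A^*|}{|B|}=\frac{|A^*|\cdot|B^*|}{|B|\cdot|B^*|}
\le\frac{(1+D^{-81})(1+D^{-2})^2}{(1-3\xi)^{2d}}<1+\frac1D .
\end{equation}

{\bf 4.} We claim that $B=A^*$. Otherwise there are a vertex $y$ of $A^*$ and a
facet of $B$, lying in a hyperplane $\ip u\cdot=1$, with $\ip uy>1$. Let the
rows of the matrix $V$ be $d$ independent vectors $\hat v$ with
$\ip{\hat v}y=1$. Let the columns of $W$ be $d$ independent vectors $\hat w$ on
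that facet. Then $\ip uy$ is the sum of the entries of $(VW)^{-1}$. Since $VW$
is an integer matrix, $\ip uy-1\ge1/|\det(VW)|$.

The simplex spanned by $y$ and the columns of $W$ lies in
$A^*\setminus\intr B$. Its volume is
$$
(\ip uy-1)\,|\det W|/d!\ \ge\ 1/(d!\,|\det V|).
$$
On the other hand $VB\subset[-1,1]^d$, so $|B|\le2^d/|\det V|$. Thus
$|A^*|/|B|\ge1+1/(2^dd!)\ge1+1/D$, contradicting (\ref{ratio}).

{\bf 5.} Triangulate the boundaries of $A$ and $A^*=B$ without new vertices.
This writes $(d!)^2|A|\cdot|A^*|$ as a sum of moduli of determinants of
$\pm1$-matrices, so it is an integer. Also $(d!)^2m_d=4^dd!$ is an integer, and
it is at most $D^2$. By Theorem A and (\ref{AB}),
$$
m_d\le|A|\cdot|A^*|\le(1+\xi)^{2d}(1+D^{-81})m_d<(1+D^{-2})m_d .
$$
Hence the two integers are equal, and by Theorem A the polytope $A$ is a linear
image of a Hanner polytope. Finally (\ref{AB}) and $B=A^*$ give
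$\delta_{BM}(K,A)\le(1+\xi)^2\le1+D^{-12}$. $\blacksquare$

\medskip
We turn to the local estimate. For a Hanner polytope $H$, the letters $e$ and
$f$ denote vertices of $H$ and $H^*$. The facet $F_f=\{x\in H:\ip xf=1\}$ has
centroid $c_f$. We write $\nu=\nu_H$ and $\nu^*=\nu_{H^*}$, and $\nu_f$ is the
restriction of $2\nu$ to $F_f$.

\begin{Lem}\label{hanner}
Let $H\subset\R^d$ be a Hanner polytope, $d\ge1$.

{\rm(a)} We have $\ip ef=\pm1$ and $\nu(e)\ge2^{-d}$.

{\rm(b)} There are points $g_f=-g_{-f}\in F_f$ with $\ip{g_f}{f'}\le1-1/d$ for
all vertices $f'\ne f$ of $H^*$.

{\rm(c)} The measure $\nu_f$ is a probability measure with barycentre $c_f$.
For every convex function $\varphi$ on $\R^d$, the mean of $\varphi$ over $F_f$
is at most
$$
\frac1d\,\varphi(c_f)+\Big(1-\frac1d\Big)\int\varphi\,d\nu_f .
$$
\end{Lem}

{\bf Proof.} We use induction, the case $d=1$ being clear. Let $H$ be built
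from $H_1,H_2$, of dimensions $d_1,d_2$, and let $\nu_j=\nu_{H_j}$. Computing
the volumes of the pyramids, we find
$$
\nu=\nu_1\otimes\nu_2\ \text{ for }H_1\times H_2,\qquad
\nu=\tfrac{d_1}d\nu_1+\tfrac{d_2}d\nu_2\ \text{ for }H_1\oplus H_2 .
$$
Now (a) follows, since $d_1/d\ge1/(1+d_2)\ge2^{-d_2}$. For (b) take
$(g_{f_1},o)$ or $(o,g_{f_2})$ for the product, and
$(d_1g_{f_1},d_2g_{f_2})/d$ for the free sum. By (a) and evenness,
$\nu(F_f)=1/2$ and $\sum_f\nu^*(f)\nu_f=\nu$.

For (c), write $\mu\preceq\mu'$ if $\int\varphi\,d\mu\le\int\varphi\,d\mu'$ for
all convex $\varphi$. This relation is preserved by mixtures and products, and
it forces the barycentres to agree. Let $F$ be a $k$-polytope with centroid $c$
and uniform probability measure $\mu_F$. Let $\sigma_F$ be the radial
projection of $\mu_F$ from $c$ to the relative boundary, with $\sigma_F=\mu_F$
if $k=0$. A uniform point of $F$ is $(1-r)c+rz$, where $z$ has law $\sigma_F$
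and $r\in[0,1]$ is independent of $z$, with mean $k/(k+1)$. So $\sigma_F$ has
barycentre $c$, and
\begin{equation}\label{cone}
\int\varphi\,d\mu_F\le\frac{\varphi(c)}{k+1}+\frac k{k+1}\int\varphi\,d\sigma_F
\le\int\varphi\,d\sigma_F .
\end{equation}
Thus it suffices to prove, by induction, that $\sigma_{F_f}\preceq\nu_f$ for
all $f$. Note that this statement implies
$\sigma_H=\sum_f\nu^*(f)\mu_{F_f}\preceq\nu$.

A facet of $H_1\times H_2$ is, say, $F=F_{f_1}\times H_2$. Then $\sigma_F$ is a
mixture of $\sigma_{F_{f_1}}\otimes\mu_{H_2}$ and
$\mu_{F_{f_1}}\otimes\sigma_{H_2}$. By induction and (\ref{cone}), both are
$\preceq(\nu_1)_{f_1}\otimes\nu_2=\nu_f$.

A facet $F$ of $H_1\oplus H_2$ is the join of facets $F_j=F_{f_j}$ of the
$H_j$, with centroids $c_j$. A uniform point of a join is $tx_1+(1-t)x_2$,
where $t,x_1,x_2$ are independent, the $x_j$ are uniform in the two polytopes,
and $t$ has a beta distribution depending only on their dimensions. In
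particular $c_f=(d_1c_1+d_2c_2)/d$.

The facets of $F$ are the joins of $F_2$ with the facets $G$ of $F_1$, and
symmetrically. Here $G$ is empty if $F_1$ is a point. The pyramid with apex
$c_f$ over the join of $G$ and $F_2$ has $d_1/d$ times the volume of the
pyramid with apex $c_1$. The latter is the join of $\conv(\{c_1\}\cup G)$ and
$F_2$, so its volume is proportional to that of $\conv(\{c_1\}\cup G)$.

Hence $\sigma_F$ is a mixture of the laws of two points $tx_1+(1-t)x_2$, where
$t$ is independent of $(x_1,x_2)$, and $(x_1,x_2)$ has law
$\sigma_{F_1}\otimes\mu_{F_2}$ or $\mu_{F_1}\otimes\sigma_{F_2}$. By convexity
and induction,
$\sigma_F\preceq\theta(\nu_1)_{f_1}+(1-\theta)(\nu_2)_{f_2}$ for some
$\theta\in[0,1]$. Comparing barycentres gives $\theta=d_1/d$, so the right hand
side is $\nu_f$. $\blacksquare$

\medskip
The next lemma is an explicit form of Kim's theorem. As in \cite{NPRZ} and
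\cite{Kim}, first order terms of $K$ and $K^*$ cancel. We obtain the
cancellation from Lemma~\ref{hanner}, rather than from subdivisions by flags.

\begin{Lem}\label{local}
Let $K$ be an $o$-symmetric convex body with
$|K|\cdot|K^*|\le(1+\varepsilon)m_d$, where $\varepsilon>0$. Let $H$ be a
Hanner polytope with $\delta_{BM}(K,H)=1+h\le1+D^{-12}$. Then
$h\le d\,2^{d+1}\varepsilon$.
\end{Lem}

{\bf Proof.} Suppose that $h>d\,2^{d+1}\varepsilon$. We may assume
$(1+h)^{-1}H\subset K\subset(1+h)H$, and then the same inclusions hold for the
polars. Put $t=h^{1/3}\le D^{-4}$ and $\kappa=5dh/t$.

Let $(e,f)$ be a random pair, which takes each value with $\ip ef=1$ with
probability $2\nu(e)\nu^*(f)$. Its marginals are $\nu$ and $\nu^*$, and the law
of $e$ given $f$ is $\nu_f$. The definition is symmetric in $H$ and $H^*$.

{\bf 1.} For $x\in F_f$ let $x'=(1-t)x+tg_f$. Choose $w\in K^*$ with
$\ip{x'}w=\|x'\|_K$. We claim that
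\begin{equation}\label{norming}
\|x'\|_K\le(1-t)\ip xw+t(1+h),\qquad\|w-f\|_{H^*}\le\kappa .
\end{equation}
The first inequality holds since $w\in(1+h)H^*$. For the second, write
$w/(1+h)$ as a convex combination of vertices of $H^*$, in which $f$ has weight
$1-\theta$. By Lemma~\ref{hanner}(b),
$(1+h)^{-2}\le\ip{x'}w/(1+h)\le1-\theta t/d$. So $\theta\le2dh/t$, and
$\|w-f\|_{H^*}\le h+2\theta\le\kappa$.

Denote this $w$ by $w_f$ when $x=c_f$, choosing $w_{-f}=-w_f$, and by $w_{ef}$
when $x$ is a vertex $e$ of $F_f$. Define $v_e,v_{ef}\in K$ in the same way
from the facet of $H^*$ polar to $e$. For $(v,w)=(v_e,w_f)$, and for
$(v,w)=(v_{ef},w_{ef})$, we have
\begin{equation}\label{cancel}
\ip ew+\ip vf=1+\ip vw-\ip{v-e}{w-f}\le1+\ip vw+\kappa^2 .
\end{equation}
Put $s=\E(1-\ip{v_e}{w_f})\ge0$.

{\bf 2.} Let $\bar a=\int\|x\|_K\,d\sigma_H$ and
$\bar b=\int\|y\|_{K^*}\,d\sigma_{H^*}$. The map $x\mapsto x'$ takes $F_f$ onto
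a subset of relative volume $(1-t)^{d-1}$, and $\|\cdot\|_K$ varies by at most
$2h$ on $F_f$. So the means of $\|x\|_K$ and $\|x'\|_K$ over $F_f$ differ by at
most $2(d-1)th$. Apply Lemma~\ref{hanner}(c) to $\varphi(x)=\|x'\|_K$, and use
(\ref{norming}) and $c_f=\E(e\mid f)$. This gives
$$
\bar a\le(1-t)\,\E\Big[\frac1d\ip e{w_f}+\Big(1-\frac1d\Big)\ip e{w_{ef}}\Big]
+t+2dth .
$$
Add the corresponding inequality for $\bar b$. By (\ref{cancel}) and
$\ip{v_{ef}}{w_{ef}}\le1$,
$$
\bar a+\bar b\le2-(1-t)s/d+\kappa^2+4dth .
$$
By Jensen's inequality $|K|/|H|=\int\|x\|_K^{-d}d\sigma_H\ge\bar a^{-d}$, and
likewise for the polars. Hence
$$
1+\varepsilon\ge(\bar a\bar b)^{-d}\ge\Big(\frac{\bar a+\bar b}2\Big)^{-2d}
\ge1+d(2-\bar a-\bar b).
$$
Therefore $(1-t)s\le\varepsilon+d\kappa^2+4d^2th\le\varepsilon+27d^3th$. Since
$d^42^{d-1}\le D^2/8$, we have $27d^42^{d-1}t<1/50$. Thus
\begin{equation}\label{gamma}
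\gamma:=d\,2^{d-1}s\le\frac{h/4+h/50}{1-t}\le0.28\,h .
\end{equation}

{\bf 3.} For arbitrary vertices $e,f$ let $s(e,f)=|\ip{v_e}{w_f}-\ip ef|$. This
is even in each variable, so $\sum_{e,f}\nu(e)\nu^*(f)s(e,f)=s$. By
Lemma~\ref{hanner}(a), each $e_0\in\vt H$ satisfies
$$
\sum_f\nu^*(f)s(e_0,f)\le s/(2\nu(e_0))\le2^{d-1}s .
$$
The divergence theorem on $H$ gives
$$
x=d\sum_f\nu^*(f)\ip xf\,c_f=d\,\E[\ip xf\,e]\quad\text{for all }x.
$$
Define linear maps by $Ux=d\,\E[\ip x{w_f}\,e]$ and $Ty=d\,\E[\ip{v_e}y\,f]$.
Then
\begin{equation}\label{U}
\|Uv_{e_0}-e_0\|_H\le d\sum_f\nu^*(f)s(e_0,f)\le\gamma .
\end{equation}
Comparing support functions, we get $UK\supset(1-\gamma)H$. Symmetrically
$TK^*\supset(1-\gamma)H^*$, that is, $K\subset(1-\gamma)^{-1}T^{\top}H$. For
$x\in H$, the first inequality of (\ref{U}) gives
$$
\|UT^{\top}x-x\|_H=d\,\big\|\E[\ip xf(Uv_e-e)]\big\|_H\le d^2s\le\gamma .
$$
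Hence $(1-\gamma)H\subset UK\subset(1+\gamma)(1-\gamma)^{-1}H$. By
(\ref{gamma}),
$$
\delta_{BM}(K,H)\le(1+\gamma)/(1-\gamma)^2\le1+3.1\gamma<1+h,
$$
a contradiction. $\blacksquare$

\medskip
The last lemma is, in essence, an estimate for Santal\'o regions due to
Meyer-Werner \cite{MW}. We include a short proof.

\begin{Lem}\label{centre}
Let $K_0$ be an $o$-symmetric convex body, and $r=\|z\|_{K_0}<1$. Then
$|(K_0+z)^*|\ge|K_0^*|/(1-r^2)$.
\end{Lem}

{\bf Proof.} Let $r>0$. Give $y$ the density proportional to
$\exp(-\|y\|_{K_0^*})$, and let $p$ be the density of $|\ip{z/r}y|$. From
$d!\,|L^*|=\int\exp(-h_L)$ we get
$$
|(K_0+z)^*|/|K_0^*|=\int_0^\infty\cosh(rt)\,p(t)\,dt .
$$
Choose $y_0$ with $\|y_0\|_{K_0^*}=\ip{z/r}{y_0}=1$. Translation by $sy_0$
shows that $p(t+s)\ge e^{-s}p(t)$ for $s,t\ge0$, so $e^tp(t)$ is
non-decreasing. By Chebyshev's integral inequality for the measure $e^{-t}dt$,
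the integral is at least $\int_0^\infty\cosh(rt)e^{-t}dt=1/(1-r^2)$.
$\blacksquare$

\medskip
{\bf Proof of Theorem~\ref{main}.} Let $K_0=K-z$ and $r=\|z\|_{K_0}$. By
Theorem A and Lemma~\ref{centre},
$$
m_d\le|K_0|\cdot|K_0^*|\le(1-r^2)(1+\varepsilon)m_d .
$$
This proves the estimate for the centre, and lets us assume $z=o$.

Let $\varepsilon<D^{-81}$. Lemma~\ref{round} applies to all $o$-symmetric
polytopes close enough to $K$, so $\delta_{\rm Han}(K)\le1+D^{-12}$ by
continuity. Lemma~\ref{local} now gives the first inequality, and hence the
second. If $\varepsilon\ge D^{-81}$, then Auerbach's lemma gives
$\delta_{BM}(K,[-1,1]^d)\le d\le1+D^{82}\varepsilon$. $\blacksquare$

\section{Proof of Theorem~\ref{plane}}

Let $u_1=(1,0)$ and $u_2=(0,1)$. On other letters, subscripts now denote
coordinates.

\begin{Lem}\label{sum}
Let $K$ be an $o$-symmetric convex polygon with
$\conv\{\pm u_1,\pm u_2\}\subset K\subset[-1,1]^2$. Then
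$\rho:=|K|+|K^*|-6\ge0$. If $z$ maximizes $x_1+x_2$ on $K$, and
$z_1+z_2=1+\alpha>1$, then
$$
\rho\ge\frac\alpha{1+\alpha}\left[(1-z_2)\min\Big\{\alpha,\frac{1-z_1}{z_1}\Big\}
+(1-z_1)\min\Big\{\alpha,\frac{1-z_2}{z_2}\Big\}\right].
$$
\end{Lem}

{\bf Proof.} The polygon $K^*$ satisfies the same inclusions as $K$. The pairs
$(x,y)\in\partial K\times\partial K^*$ with $\ip xy=1$ form a closed polygonal
curve, along which $x$ and $y$ move alternately, both counterclockwise. On its
arc from $(u_1,u_1)$ to $(u_2,u_2)$ we have $x,y\in[0,1]^2$, and
$$
dx=(-y_2,y_1)\,ds,\qquad dy=(-x_2,x_1)\,dt ,
$$
where $s$ and $t$ are twice the areas swept out by the segments $[o,x]$ and
$[o,y]$. The function $\Psi=x_2-x_1+y_2-y_1-x_2y_2$ goes from $-2$ to $1$ along
this arc, and
\begin{equation}\label{calib}
ds+dt-d\Psi=(1-y_1)(1-y_2)\,ds+(1-x_1)(1-x_2)\,dt\ge0 .
\end{equation}
Let $J$ be the integral of (\ref{calib}) over the arc. The parts of $K$ and
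$K^*$ in the first and third quadrants have total area $3+J$. In the same way
the other two quadrants contribute at least $3$. So $\rho\ge J\ge0$.

The arc passes through the pair $x=z$, $y=(1,1)/(1+\alpha)$. After this point
$x_1\le z_1$ and $y_1\le1/(1+\alpha)$. So $c=\min\{\alpha,(1-z_1)/z_1\}$
satisfies $cx_1\le1-x_1$ and $cy_1\le1-y_1$ there, and (\ref{calib}) is at
least
$$
c\,[y_1(1-y_2)\,ds+x_1(1-x_2)\,dt]=-c\,d[(1-x_2)(1-y_2)] .
$$
Hence this part of the arc contributes at least $c(1-z_2)\alpha/(1+\alpha)$ to
$J$. Interchanging the coordinates gives the other term. $\blacksquare$

\medskip
{\bf Proof of Theorem~\ref{plane}.} By Lemma~\ref{centre} and continuity we may
assume that $K$ is an $o$-symmetric polygon. Write $\delta=\delta_{BM}(K,P)$,
and suppose that $|K|\cdot|K^*|<6+2\delta$. Asplund \cite{As} proved that
$\delta\le3/2$ for every $o$-symmetric planar convex body. So
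$|K|\cdot|K^*|<9$.

As in \cite{BMMR}, we take an inscribed $o$-symmetric parallelogram of largest
area. We may assume that it is $\conv\{\pm u_1,\pm u_2\}$, so that
$|\det(x,x')|\le1$ for $x,x'\in K$. Then $K\subset[-1,1]^2$, and $K^*$ contains
$K$ rotated through $\pi/2$. Hence $|K|\le|K^*|$, and so $|K|<3$. Write
$|K|=2+A=3-g$, where $A\ge0$ and $g=1-A>0$. With $\rho$ from Lemma~\ref{sum} we
have $|K|\cdot|K^*|=9-g^2+(3-g)\rho$. Therefore
\begin{equation}\label{contra}
\delta>\frac{3-g^2}2=1+A-\frac{A^2}2,\qquad(3-g)\rho<g^2 .
\end{equation}

Applying a symmetry of the square, we may assume that
$$
1+\alpha:=\max_K(x_1+x_2)\ \ge\ 1+\beta_0:=\max_K(x_2-x_1),
$$
and that the first maximum is attained at a point $z$ with $z_2\ge z_1$. Note
that $z_1\ge\alpha$. Adding the areas in the four quadrants gives
$A\ge\alpha+\beta_0$. Put $\beta=A-\alpha\ge\beta_0\ge0$. Since
$\delta\le1+\alpha$, (\ref{contra}) gives $\alpha>A/2$, that is,
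$\alpha>\beta$. We now test (\ref{contra}) on two parallelograms.

{\bf 1.} In the coordinates $(x_2-x_1,\,x_1+x_2)$, the polygon $K$ contains the
points $(\pm1,1)$ and $(a,1+\alpha)$, where $a=z_2-z_1\ge0$. It lies in the
rectangle $R=[-1-\beta,1+\beta]\times[-1-\alpha,1+\alpha]$. Let
$$
\delta_0=1+\alpha-\frac{\alpha(\alpha-\beta)}{2z_2}\ge1,\qquad
\theta=\frac{\alpha-\beta}{2z_2\delta_0}\in[0,1].
$$
Since $1+a+\alpha=2z_2$, we have $1+\theta\alpha=(1+\alpha)/\delta_0$ and
$1-\theta(1+a)=(1+\beta)/\delta_0$. So the segment joining the two points
$\theta(a,1+\alpha)+(1-\theta)(\pm1,1)$ of $K$ contains the upper side of
$R/\delta_0$. Hence $R/\delta_0\subset K\subset R$, and $\delta\le\delta_0$. By
(\ref{contra}),
$$
\alpha(\alpha-\beta)/z_2<A^2-2\beta=A(\alpha-\beta)-2\beta g .
$$
Dropping the last term gives $\alpha<Az_2$. Using $z_2\le1$ instead gives
$\beta(\alpha-\beta-2g)>0$, so $\alpha-\beta>2g$. Since $1-z_1=z_2-\alpha$ and
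$\alpha+\beta=1-g$, these inequalities say that
\begin{equation}\label{first}
1-z_1>gz_2,\qquad\alpha>(1+g)/2 .
\end{equation}

{\bf 2.} Let $m$ be a point of the upper boundary of $K$ with
$0\le m_1\le A/2$. Let $\ell_\pm$ be the linear functionals with
$\ell_\pm(m)=1$ and $\ell_\pm(u_1)=\pm1$, and let $r_\pm=\max_K\ell_\pm$. The
parallelogram $\conv\{\pm u_1,\pm m\}$ shows that $\delta\le\max\{r_+,r_-\}$.

As $m,\pm u_1\in\partial K$, the maximum $r_\pm$ is attained in the angular
domain spanned by $m$ and $\pm u_1$. The part of $K$ in this domain thus has
area at least $r_\pm m_2/2$. So
$$
m_2(r_++r_-)\le|K|=2+A .
$$
For $m=u_2$ we have $r_+\ge r_-$. For $m_1=A/2$ we have
$r_-\ge\ell_-(u_2)=(2+A)/(2m_2)$, hence $r_-\ge r_+$. So $r_+=r_-$ for some
$m$, and for this point $\delta\le(2+A)/(2m_2)$.

Put $k=(1-z_2)/z_1\le1$. Since $m_1\le A/2<z_1$, the point $m$ lies on or above
the segment $[u_2,z]$, so $m_2\ge1-Ak/2$. Now (\ref{contra}) gives
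$(3-g^2)(2-Ak)<2(3-g)$, that is, $Ak(3-g^2)>2Ag$. Thus
\begin{equation}\label{second}
k>2g/3 .
\end{equation}

{\bf 3.} By (\ref{first}) we have $\alpha z_1\ge\alpha^2>g\ge gz_2$ and
$1-z_1>gz_2$. So the first minimum in Lemma~\ref{sum} is at least $gz_2/z_1$.
Since $\alpha>1/2$ and $z_2\ge(1+\alpha)/2>3/4$, the second minimum equals
$(1-z_2)/z_2$. By Lemma~\ref{sum}, (\ref{first}) and (\ref{second}),
$$
\rho\ge\frac\alpha{1+\alpha}\,g(1-z_2)\Big(\frac{z_2}{z_1}+1\Big)
=\alpha gk>\frac{(1+g)g^2}3 .
$$
As $(3-g)(1+g)\ge3$, this contradicts (\ref{contra}). The constant $4$ is best
possible by Example 2. $\blacksquare$

\end{document}
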